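\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sZ}{{\mathcal Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Automorphisms and transcendental cohomology]{Finiteness of the action of automorphisms on transcendental cohomology and motives in positive characteristic}
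\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Srinivas showed that an automorphism of a surface has finite order on the part of $\ell$-adic $H^2$ orthogonal to the orbit of a polarization. We prove this in every dimension for varieties which lift to characteristic $0$ with their divisor classes; the automorphisms need not lift. For all surfaces, and for $d$-folds of Kodaira dimension at least $d-2$ over finite fields, we prove finite order on the transcendental part modulo rational equivalence, with no lifting hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\Theta)$ be a smooth connected polarized variety of dimension $d$ over an algebraically closed field $k$, and let $G$ be a group of automorphisms of $X$, which may move $\Theta$. We write $H^i(X)$ for \'etale cohomology with coefficients in $\Q_\ell$, where $\ell$ is invertible in $k$, and we omit Tate twists. The largest $G$-stable subspace of the primitive cohomology in degree $d$ is
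\[V=V(X,\Theta,G)=\{x\in H^d(X)\ :\ g^*[\Theta]\cup x=0\ \text{ for all } g\in G\}.\]
Over $\C$, the group $G$ acts on $V$ through a finite quotient, since it preserves both a lattice and a Hodge metric there. In characteristic $p$ neither is available. Prompted by an observation of Oguiso, Esnault and Srinivas nevertheless proved that for $d=2$ every automorphism $\varphi$ has finite order on $V(X,\Theta,\langle\varphi\rangle)$ \cite[Theorem~1.1, Corollary~1.2]{ES}. They deduced that the entropy of $\varphi$ is computed by divisor classes.

The statement on entropy has since been extended to all dimensions by Truong \cite{Tr} and Shuddhodan \cite{Shu}, and to each even degree separately by Xie \cite{Xie}. These results concern eigenvalues, so they do not distinguish a unipotent operator from the identity. We return here to the statement on finite order, and improve it in two directions.

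The first is the dimension. Let $k$ have characteristic $p>0$ and cardinality at most that of $\C$, for instance $k=\bar\F_p$. Consider the following condition.
\begin{itemize}
\item[(L)] $X$ is the closed fiber of a smooth projective scheme $\sX$ over a complete discrete valuation ring $R$ of characteristic $0$ with residue field $k$. For each $g\in G$, some positive multiple of $g^*\Theta$ is numerically equivalent to the restriction of a line bundle on $\sX$.
\end{itemize}
No element of $G$ is required to lift. We identify an algebraic closure $\bar K$ of the fraction field $K$ of $R$ with $\C$, and put
\[Y=\sX\otimes_R\C,\qquad M=H^*(Y(\C),\Z)/\text{torsion}.\]
Specialization identifies $H^*(X)$ with $M\otimes\Q_\ell$.

\begin{thm}\label{main}
Assume {\rm (L)}.
\begin{itemize}
\item[(i)] There is a subgroup $G_0\subset G$ of finite index such that, for each $g\in G_0$, one has $g^*=u_g\otimes 1$ on $H^*(X)$ for an automorphism $u_g$ of the integral Hodge structure $M$. Neither $G_0$ nor $u_g$ depends on $\ell\neq p$.
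\item[(ii)] The group $G$ acts on $V(X,\Theta,G)$ through a finite quotient.
\end{itemize}
\end{thm}

From (i) we obtain the exact order of growth of the action on even cohomology. Put $\delta_j(g)=(g^*\Theta)^j\cdot\Theta^{d-j}$.

\begin{thm}\label{norm}
Assume {\rm (L)}, and fix an embedding $\Q_\ell\subset\C$ and norms on the spaces $H^i(X)\otimes\C$. There is a constant $C>0$ such that, for all $g\in G$,
\begin{align*}
C^{-1}\delta_j(g)\le\|g^*|H^{2j}(X)\|&\le C\,\delta_j(g) &&(0\le j\le d),\\
\|g^*|H^{2j+1}(X)\|&\le C\sqrt{\delta_j(g)\delta_{j+1}(g)} &&(0\le j<d).
\end{align*}
\end{thm}

Thus the numbers $\delta_j(\varphi^n)$ determine, besides the spectral radius of $\varphi$ on $H^{2j}(X)$, the size of the largest Jordan block belonging to an eigenvalue of that modulus. Over $\C$ these inequalities are due to Dinh \cite{Di}. In characteristic $p$ they are a case of the norm comparison conjectured by Hu and Truong \cite{HT}.

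If $X$ and $Y$ have the same Picard number, then (L) holds for every $G$ after a finite extension of $R$. This is automatic when the Picard number of $Y$ equals $b_2$. Hence:

\begin{cor}\label{cy}
Let $X$ be the closed fiber of a smooth projective $R$-scheme with $H^2(Y,\mathcal O_Y)=0$. Then the conclusions of Theorems~\ref{main} and~\ref{norm} hold for every polarization and every $G\subset\Aut(X)$.
\end{cor}

This covers all good reductions of strict Calabi--Yau manifolds of dimension at least $3$.

The second direction replaces cohomology by Chow groups, and one automorphism by a group of birational maps. Here no lifting is assumed. Let $\Gamma_g$ be the closure of the graph of a birational map $g$, and let $\Delta$ be the diagonal.

\begin{thm}\label{chow}
Let $X$ be a projective variety of dimension $d$ over any algebraically closed field $k$. Let $G\subset\Bir(X)$ be a subgroup such that $k(X)^G$ has transcendence degree at least $d-2$ over $k$. Then $G$ has a subgroup of finite index all of whose elements $g$ satisfy
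\begin{equation}\label{rel}
\Gamma_g-\Delta=Z_1+Z_2\quad\text{in } CH_d(X\times X)_\Q,
\end{equation}
where $Z_1$ is supported on $D\times X$ and $Z_2$ on $X\times D$, for a proper closed subset $D\subset X$ depending on $g$.

In particular, for every smooth projective surface $X$, the group $\Bir(X)$ acts on the transcendental Chow motive $t_2(X)$ through a finite quotient.
\end{thm}

For $X$ smooth and projective, let $H^d_{\rm tr}(X)$ be the image of $H^d(X)$ in $\varinjlim H^d(U)$, where $U$ runs over the dense open subsets of $X$.

\begin{cor}\label{kod}
Let $X$ be a smooth projective $d$-fold over $\bar\F_p$ which is uniruled or has Kodaira dimension at least $d-2$. Then every birational self-map of $X$ has a positive power satisfying \eqref{rel}, and $\Bir(X)$ acts on $H^d_{\rm tr}(X)$ through a finite quotient.
\end{cor}

For a surface, $H^2_{\rm tr}(X)\cong NS(X)^\perp$, and its complement in $V$ is spanned by a negative definite lattice of divisors. So the theorem of \cite{ES} is the $\ell$-adic realization of the case $d=2$ of Theorem~\ref{chow}. Over $\C$, that case can be assembled from work on Bloch's conjecture for symplectic automorphisms (see \cite{BKL,Vo,Hu1,DL,LYZ,CL}), and we claim no novelty for it.

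The closest antecedent of Theorem~\ref{main} is the treatment of $K3$ surfaces in \cite{ES}. It rests on the result of Lieblich and Maulik \cite{LM}, obtained from the Torelli theorem, that a subgroup of finite index in $\Aut(X)$ lifts along with the Picard group. This is false for general $X$ (see Section~\ref{nolift}). We use instead the polarizations $g^*\Theta$ to produce points in a single residue class of a Hilbert scheme, and confine them to finitely many loci of Hodge classes. The proof of Theorem~\ref{chow} goes through the classification of surfaces, as does \cite{ES}, whose theorem we use for abelian surfaces. We do not prove Theorem~\ref{main}(ii) without (L) in dimension $\ge3$.

\section{Some preliminaries on line bundles and polarizations}

\begin{lem}\label{lift}
Assume {\rm (L)}. There is a very ample power $L$ of $\Theta$, without higher cohomology, such that for every $g\in G$ the bundle $g^*L$ extends to a line bundle $\sL_g$ on $\sX\otimes_RR_g$. Here $R_g$ is the integral closure of $R$ in a finite extension of $K$ inside $\bar K$.
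\end{lem}

\begin{proof}
The classes $g^*[\Theta]$ generate a finitely generated subgroup of $NS(X)$. By (L), a single integer $m>0$ multiplies this subgroup into the image of $\Pic(\sX)$. Take for $L$ a high power of $\Theta^{\otimes m}$. It remains to lift the elements of $\Pic^0(X)$.

The scheme $\Pic^\tau_{\sX/R}$ is proper over $R$. The closure $A$ of the abelian variety $\Pic^0(\sX_K)$ in it is a flat proper subgroup scheme. Its closed fiber has dimension $b_1/2=\dim\Pic^0(X)$, and therefore contains every point of $\Pic^0(X)$. By flatness, each $k$-point of $A$ lifts over a finite extension of $R$. Since $\sX$ has a section, the lifted point is represented by a line bundle.
\end{proof}

The next lemma is the theorem of Narasimhan and Nori \cite{NN} on abelian varieties, stated for Hodge structures. The method of proof is theirs.

\begin{lem}\label{pol}
Let $N$ be a torsion-free pure integral Hodge structure. The $\Z$-valued polarizations of $N$ with a given discriminant form finitely many orbits under the automorphisms of the Hodge structure $N$.
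\end{lem}

\begin{proof}
Fix one polarization $Q$. The algebra $E$ of Hodge endomorphisms of $N_\Q$ is semisimple, and is stable under the adjunction $a\mapsto a^\dagger$ for $Q$. Every polarization has the form $Q(a\,\cdot,\cdot)$ with $a=a^\dagger\in E$. Integrality confines $a$ to a lattice, and the discriminant prescribes the value $\delta\ne0$ of $\det(a|N_\Q)$.

The reductive $\Q$-group $\mathbf G=\{u\in E^\times:\det(u|N_\Q)^2=1\}$ acts on the self-adjoint elements by $a\mapsto u^\dagger au$. Over $\C$, the closed subset $\{\det a=\delta\}$ is a single orbit. Indeed, if $a$ and $a'$ lie in it, write $a=b^2$ and $a'=b'^2$ with $b\in\C[a]$ and $b'\in\C[a']$. Then $u=b^{-1}b'$ belongs to $\mathbf G(\C)$ and $u^\dagger au=a'$.

By \cite[Theorem~6.9]{BHC}, the lattice points in a closed orbit of a reductive group form finitely many orbits under its integral points. Here the group of integral points $\mathbf G(\Q)\cap GL(N)$ is the automorphism group of the Hodge structure.
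\end{proof}

\section{Using the locus of Hodge classes}

We prove Theorem~\ref{main}. We shall use the theorem of Cattani, Deligne and Kaplan \cite[Theorem~1.1]{CDK}. Given a polarized integral variation of Hodge structure of weight $0$ on a smooth complex variety $S$, it says that the pairs $(s,v)$, with $v$ an integral Hodge class at $s$ of norm below a fixed bound, form an algebraic variety finite over $S$.

\medskip\noindent
{\sf Step 1:} {\it Points of a Hilbert scheme.}

Take $L$ and $\sL_g$ as in Lemma~\ref{lift}. Regard $X$ as a subvariety of $\PP^n_k$ by means of a basis $e_0,\dots,e_n$ of $H^0(X,L)$. Let $H$ be the open subscheme of the Hilbert scheme of $\PP^n_R$ parametrizing smooth geometrically connected subschemes with the Hilbert polynomial of $X$. It is of finite type over $R$. Let $\pi:\sZ\to H$ be the universal family, and let $x\in H(k)$ be the point with $\sZ_x=X$.

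As $g^*L$ has no higher cohomology, the sections $g^*e_i$ lift to $\sL_g$. The lifts define a morphism $\sX\otimes R_g\to\PP^n_{R_g}$. On the closed fiber it is $g:X\to X\subset\PP^n_k$, so it is a closed immersion. We thus obtain a point $h_g\in H(R_g)$ and an isomorphism
\[\iota_g:\sX\otimes R_g\xrightarrow{\ \sim\ }h_g^*\sZ.\]
Note that {\it every $h_g$ reduces to $x$, and $\iota_g$ reduces to $g$.}

\medskip\noindent
{\sf Step 2:} {\it A variety containing all these points.}

Partition $(H_\C)_{\rm red}$ into finitely many smooth connected locally closed subvarieties, and let $S$ be their disjoint union. On $S(\C)$ we have the graded variation of Hodge structure $\sM=\bigoplus_iR^i\pi_*\Z/\text{torsion}$. The hyperplane class and the Lefschetz decomposition polarize each summand. After multiplication by a positive integer these polarizations are $\Z$-valued, and their discriminants take finitely many values on $S$.

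Let $s_g\in S(\C)$ be the point given by $h_g$. Then $\iota_g^*:\sM_{s_g}\to M$ is an isomorphism of Hodge structures. Apply Lemma~\ref{pol} in each degree. We get finitely many polarizations $Q_1,\dots,Q_r$ of $M$ and, for each $g$, a Hodge automorphism $a_g$ of $M$, such that
\[v_g=a_g\circ\iota_g^*:\sM_{s_g}\to M\]
is an isometry onto one of the $(M,Q_j)$.

In the polarized variation $\bigoplus_i\Hom(\sM^i,M^i)$ of weight $0$ determined by $Q_j$, a Hodge class $v$ has squared norm ${\rm tr}(v^\dagger v)$. For an isometry this equals the rank of $M$. Let $T$ be the disjoint union, over $j$, of the spaces of pairs $(s,v)$ with $v$ an integral Hodge class and ${\rm tr}(v^\dagger v)\le{\rm rank}\,M$. By \cite{CDK}, $T$ is a $\C$-scheme of finite type with a morphism $f:T\to H_\C$. It contains all the points $(s_g,v_g)$.

The classes $v$ define a tautological morphism of local systems from $\sM|_T$ to the constant system $M$. By comparison with the \'etale topology, this gives for every $\ell$ a morphism of lisse sheaves on $T$,
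\[\tau:f^*R^*\pi_*\Q_\ell\to M\otimes\Q_\ell.\]

\medskip\noindent
{\sf Step 3:} {\it Localizing at $x$.}

Let $H_{(x)}$ be the spectrum of the strict henselization of $H$ at $x$, and put
\[P=T\times_HH_{(x)}.\]
We claim that {\it $P$ has finitely many connected components}. Since $\C=\bar K$, the morphism $f$ is defined over a finite extension of $K$. The group $H^0(P,\Z/\ell)$ is the stalk at $x$ of the sheaf of nearby cycles $R^0\Psi(f_*\Z/\ell)$. It is finite by Deligne's constructibility theorems \cite[Th\'eor\`emes 1.1 and 3.2]{De}, and the claim follows.

Over $H_{(x)}$ the sheaf $R^*\pi_*\Q_\ell$ is constant with fiber $H^*(X)$. Over $P$, therefore, $\tau$ becomes a morphism of constant sheaves
\[c:H^*(X)\to M\otimes\Q_\ell.\]
Its value depends only on the connected component of $P$.

Since $R_g$ is strictly henselian, $h_g$ factors through $H_{(x)}$. Together with $(s_g,v_g)$, it defines a point $b_g\in P(\bar K)$. Specialization commutes with the isomorphism $\iota_g$, whose closed fiber is $g$. So under the identification $H^*(X)=M\otimes\Q_\ell$ given by $\sX$, we have
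\begin{equation}\label{key}
c(b_g)=(a_g\otimes1)\circ g^*.
\end{equation}

\medskip\noindent
{\sf Step 4:} {\it Conclusion.}

Let $G_0$ be the subgroup of those $g$ for which there is a Hodge automorphism $u_g$ of $M$ with $g^*=u_g\otimes1$ for all $\ell\ne p$. Suppose that $b_g$ and $b_{g'}$ lie in the same component of $P$. Then \eqref{key} gives, for all $\ell\neq p$,
\[(g'^{-1}g)^*=g^*\circ(g'^*)^{-1}=a_g^{-1}a_{g'}\otimes1.\]
Hence $gG_0=g'G_0$. The index of $G_0$ is thus at most the number of components of $P$, which proves (i).

The classes $g^*[\Theta]$ are rational multiples of the classes $c_1(\sL_g)$, and these are ample on $Y$. Therefore $V=V_\Z\otimes\Q_\ell$, where
\[V_\Z=\{y\in M^d\ :\ c_1(\sL_g)\cup y=0\ \text{ for all } g\in G\}.\]
This is a Hodge substructure of the primitive cohomology for $c_1(\sL_1)$, so the cup product polarizes it, up to sign. For $g\in G_0$, the automorphism $u_g$ preserves $V_\Z$ and the cup product, because $g^*$ does. It then preserves the Hodge metric on the lattice $V_\Z$. Only finitely many automorphisms of $V_\Z$ do so, and (ii) follows. \qed

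\section{Using Hodge metrics}

We prove Theorem~\ref{norm}. The lower bound is clear, since $\delta_j(g)$ is a matrix coefficient of $g^*$ on $H^{2j}(X)$. For fixed $r\in G$, the ample classes $r_*\Theta$ and $\Theta$ are each bounded by a multiple of the other. So $\delta_j(gr)$ and $\delta_j(g)$ are comparable, uniformly in $g$, and we may assume $g\in G_0$.

Put $u=u_g$ and $\theta=[\Theta]\in M^2\otimes\Q$. We do not know that $u$ is induced by an effective cycle on $Y\times Y$, so the argument of \cite{Di} does not apply directly. We do know that $u$ respects the Hodge structure, the cup product and the degree, and that $u\theta$ and $u^{-1}\theta$ are ample.

For a K\"ahler class $\alpha$ on $Y$, let $\|y\|_\alpha$ be the $L^2$-norm of the harmonic representative of $y$. It is the least $L^2$-norm of a closed form representing $y$. The Hodge--Riemann relations express it in terms of $\alpha$, the Hodge structure and the cup product. Hence $\|uy\|_\alpha=\|y\|_{u^{-1}\alpha}$ whenever $\alpha$ and $u^{-1}\alpha$ are both K\"ahler.

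Fix a K\"ahler form $\omega$ in $\theta$, and a norm $|\cdot|$ on $M\otimes\C$. If $s>0$ and $\alpha-s\theta$ is K\"ahler, then $\alpha$ contains a K\"ahler form $\ge s\omega$. Representing $y$ by its $\omega$-harmonic form, we get
\[\|y\|_\alpha^2\le C_1\,s^{-i}\,(\alpha^d)\,|y|^2\qquad\text{for } y\in H^i(Y,\C),\]
with $C_1$ independent of $\alpha$ and $s$.

Take $\alpha=\theta+t\,u\theta$ with $t>0$. We apply this bound to $\alpha$ with $s=1$, and to $u^{-1}\alpha=u^{-1}\theta+t\theta$ with $s=t$. For $y$ of degree $i$ and $z$ of degree $2d-i$, it gives
\[\Big|\int_Y uy\cup z\Big|\le\|y\|_{u^{-1}\alpha}\|z\|_\alpha\le C_1\,t^{-i/2}\,(\alpha^d)\,|y|\,|z|.\]
Write $\delta_m=\delta_m(g)$. By Poincar\'e duality,
\[\|u|H^i(Y,\C)\|\le C_2\,t^{-i/2}\max_m t^m\delta_m\qquad\text{for all } t>0.\]
As in \cite{HT}, we now optimize in $t$. By the Khovanskii--Teissier inequalities, the sequence $\delta_m$ is log-concave. So for $j<d$ and $t=\delta_j/\delta_{j+1}$, the maximum is $t^j\delta_j$. This gives the required bounds for $i=2j$ and $i=2j+1$. The case $i=2d$ is trivial. \qed

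\section{Reduction steps for Theorem \ref{chow}}

We use correspondences at the generic point, as in \cite{Be}. For an integral variety $Z$ of dimension $e$ over a field $F$, put
\[B(Z/F)=\varinjlim_U CH_e(U\times_FU)_\Q,\]
where $U$ runs over the dense open subsets of $Z$. This group depends only on the function field. Let $\gamma_g\in B(Z/F)$ be the class of the graph of a birational self-map $g$. By the localization sequence, \eqref{rel} means $\gamma_g=\gamma_1$.

Birational maps act on $B(Z/F)$ through the second factor, and $\gamma_g=g\cdot\gamma_1$. So the $g$ with $\gamma_g=\gamma_1$ form a subgroup. We call a group $G$ of birational maps {\it motivically finite} if this subgroup meets $G$ in a subgroup of finite index.

\begin{lem}\label{basic}
Let $X$ be a projective variety over an algebraically closed field $k$.
\begin{itemize}
\item[(i)] If $X$ is uniruled, then $\gamma_g=0$ for all $g$.
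\item[(ii)] If $X$ is a curve, then $\Bir(X)$ is motivically finite. A translation $t$ of a curve of genus one has $\gamma_t=\gamma_1$.
\item[(iii)] Whether $\gamma_g=\gamma_1$ does not change under an extension of algebraically closed fields. For an automorphism of a smooth projective family of varieties over a complete discrete valuation ring with residue field $k$, this equality passes from the geometric generic fiber to the closed fiber.
\item[(iv)] If $X$ is smooth and $\gamma_g=\gamma_1$, then $g$ acts trivially on $H^d_{\rm tr}(X)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The decomposition of the diagonal of $\PP^1$ shows that $\gamma_1=0$ on any product $X'\times\PP^1$. Push-forward along a dominant generically finite rational map to $X$ sends $\gamma_1$ to a positive multiple of $\gamma_1$.

(ii) We may take $X$ smooth. Then $B(X/k)=\End({\rm Jac}\,X)\otimes\Q$. Automorphisms of $X$ preserve the principal polarization, and translations act trivially on the Jacobian.

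(iii) Spread out the relation \eqref{rel}, or define it over a finite extension of the valuation ring, and specialize it \cite[20.3]{Fu}. The specialization of $D$ is again a proper closed subset.

(iv) Let $Z$ be a $d$-dimensional subvariety of $X\times X$ which fails to dominate one of the factors, and let $y\in H^d(X)$. We must show that $p_{1*}([Z]\cup p_2^*y)$ vanishes on a dense open subset. This is clear if $p_1(Z)\ne X$.

Otherwise, choose a dense affine open subset $W\subset p_2(Z)$. As $\dim W<d$, we have $y|_W=0$. The set $Z\setminus p_2^{-1}(W)$ has dimension $<d$, so it misses $U\times X$ for some dense open $U$. Then $p_2^*y$ vanishes on $Z\cap(U\times X)$, and the class in question vanishes on $U$.
\end{proof}

\begin{lem}\label{fiber}
Let $F$ be a subfield of $k(X)$ which contains $k$ and is algebraically closed in $k(X)$. Let $Z$ be an $F$-variety with function field $k(X)$, and put $\bar Z=(Z\otimes_F\bar F)_{\rm red}$. There are homomorphisms
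\[B(\bar Z/\bar F)\longleftarrow B(Z/F)\longrightarrow B(X/k),\]
given by base change and by closure of cycles, and the first is injective. If $g\in\Bir(X)$ fixes $F$ pointwise and $\gamma_g=\gamma_1$ on $\bar Z$, then $\gamma_g=\gamma_1$ on $X$.
\end{lem}

\begin{proof}
The scheme $\bar Z$ is integral, and each of its dense open subsets contains the inverse image of a dense open subset of $Z$. Base change to $\bar F$ is injective on Chow groups with rational coefficients, by the transfer argument. So the first map is injective. It sends $\gamma_g$ to $m\gamma_g$, where $m$ is the generic multiplicity of $Z\otimes_F\bar F$.

A sufficiently small open subset of $Z$ is the generic fiber of a morphism $U\to S$, with $U$ open in $X$ and $k(S)=F$. A rational equivalence on its square spreads out to $U\times_SU$ after shrinking $S$. Push-forward along the closed immersion $U\times_SU\subset U\times_kU$ defines the second map, which sends $\gamma_g$ to $\gamma_g$.
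\end{proof}

In Theorem~\ref{chow}, let $F$ be the algebraic closure of $k(X)^G$ in $k(X)$. It is finite over $k(X)^G$, so a subgroup of finite index in $G$ fixes it pointwise. The variety $\bar Z$ has dimension at most $2$. By Lemmas~\ref{fiber} and~\ref{basic}(ii), {\it the theorem holds when $k(X)^G$ has transcendence degree at least $d-1$}. It remains to prove that {\it $\Bir(X)$ is motivically finite for every smooth projective surface $X$}. This occupies the next three sections.

\begin{proof}[Deduction of Corollary~\ref{kod}]
The uniruled case follows from Lemma~\ref{basic}(i) and (iv). In the other case, $X$ and a given $\varphi\in\Bir(X)$ are defined over some $\F_q$. So $\varphi$ has finite order on each space $H^0(X,\omega_X^{\otimes m})$. A power of $\varphi$ therefore fixes a subfield of transcendence degree $\kappa(X)\ge d-2$, and Theorem~\ref{chow} applies to the group it generates.

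By Lemma~\ref{basic}(iv), the image of $\Bir(X)$ in $GL(H^d_{\rm tr}(X))$ is a torsion group. It preserves the image of $H^d_{\text{\'et}}(X,\Z_\ell)$, because graphs are integral cycles. A torsion subgroup of $GL_n(\Z_\ell)$ injects into $GL_n(\Z/\ell^2)$, so it is finite.
\end{proof}

\section{Using genus one fibrations}

For smooth projective surfaces $X$ and $X'$, the group $\Hom(t_2(X),t_2(X'))$ is the quotient of $CH_2(X\times X')_\Q$ by the cycles which fail to dominate one of the factors \cite[Theorem~7.4.3]{KMP}. In particular $B(X/k)=\End(t_2(X))$, with unit $\gamma_1$.

A dominant rational map $\mu:X\dashrightarrow X'$ defines a morphism $[\mu]$ of these motives, compatibly with composition. Choose dense open subsets on which $\mu:U\to U'$ is finite and flat. Then $[\mu][\mu]^t=\deg\mu$, and $[\mu]^t[\mu]$ is the class of $U\times_{U'}U$.

The comparison with the Jacobian in the next proposition goes back to \cite{BKL}.

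\begin{prop}\label{ell}
Let $X\to C$ be a fibration whose generic fiber is a smooth curve of genus one, and let $J\to C$ be its Jacobian fibration. Then $t_2(X)\cong t_2(J)$. The group of birational self-maps of $X$ which cover an automorphism of $C$ is motivically finite.
\end{prop}

\begin{proof}
Let $E$ and $J_\eta$ be the generic fibers, over $F=k(C)$. Choose a divisor $D$ of degree $n>0$ on $E$. The map $Q\mapsto nQ-D$ from $E$ to $J_\eta$ defines $\mu:X\dashrightarrow J$, of degree $n^2$. The correspondence $E\times_{J_\eta}E$ acts as $n^2$ on the Jacobian of $E$. By Lemma~\ref{fiber}, its closure has class $n^2\gamma_1$ in $B(X/k)$. Hence $[\mu]^t[\mu]=n^2$, and $[\mu]$ is an isomorphism.

A map $g$ covering an automorphism of $C$ induces a semilinear automorphism $\bar g$ of $J_\eta$ which fixes the origin. We have $\mu\circ g=t\circ\bar g\circ\mu$, where $t$ is the translation by $g_*D-D$. By Lemmas~\ref{basic}(ii) and~\ref{fiber}, $[t]=1$. So $[\mu]$ conjugates $[g]$ to $[\bar g]$, and it suffices to show that the group of all such $\bar g$ is motivically finite.

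The maps $\bar g$ act on the minimal Weierstrass model $W\to C$. They preserve the zero section $O$ and the numerical class $\Phi$ of a fiber. Since $O+m\Phi$ is ample for large $m$, the automorphisms of $W$ with these two properties are the $k$-points of a smooth algebraic group $A$ of finite type. The homomorphism $A\to\Aut(O)=\Aut(C)$ has finite kernel, because an elliptic curve has finitely many automorphisms.

If $\dim A\le1$, Rosenlicht's theorem gives a nonconstant rational function on $W$ invariant under the identity component $A^0$. This case was settled after Lemma~\ref{fiber}. If $\dim A\ge2$, then $C=\PP^1$ and $A^0$ is affine. So $W$ is uniruled, and Lemma~\ref{basic}(i) applies.
\end{proof}

We now go through the classification of surfaces \cite{BM}, taking $X$ minimal.

Lemma~\ref{basic}(i) disposes of the ruled surfaces and of those with a quasi-elliptic fibration. A surface of general type has a finite group of birational self-maps. In Kodaira dimension $1$, the pluricanonical fibration is preserved by $\Bir(X)$, and so is the Albanese fibration of a hyperelliptic surface. Proposition~\ref{ell} applies to both. An Enriques surface has a genus one fibration, whose Jacobian surface is rational \cite[Chapter~V]{CoD}. So it has $t_2(X)=0$.

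Only abelian and $K3$ surfaces remain. For these $\Bir(X)=\Aut(X)$.

\section{The case of abelian surfaces}

We use the following consequence of O'Sullivan's theorem \cite{OS}, valid in every characteristic. On an abelian variety, the subring of the rational Chow ring generated by the symmetric divisor classes and the class of the origin injects into the ring of cycles modulo numerical equivalence.

Let $X$ be an abelian surface. By \cite[Corollary~1.2]{ES}, each automorphism has finite order on $NS(X)^\perp\subset H^2(X)$. The image of $\Aut(X)$ in $GL(NS(X)^\perp)$ is thus a torsion group preserving a $\Z_\ell$-lattice, and so it is finite. It is enough to show that {\it $\gamma_g=\gamma_1$ whenever $g$ acts trivially on $NS(X)^\perp$}.

Write $g(x)=g_0(x)+a$, with $g_0$ a group automorphism. Define $f:X\times X\to X$ by $f(x,y)=y-g_0(x)$. Let $\theta$ be a symmetric ample divisor class, of self-intersection $N$. Then $\theta^2=N[0]$ in $CH_0(X)_\Q$. Translating by $a$ gives $(\theta+\xi)^2=N[a]$ for some $\xi\in\Pic^0(X)$. Therefore
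\[N\,\Gamma_g=\big(P_g+p_1^*g_0^*(\theta-\xi)+p_2^*(\theta+\xi)\big)^2,\]
where
\[P_g=f^*\theta-p_1^*g_0^*\theta-p_2^*\theta.\]
The divisor class $P_g$ is symmetric, and its cohomology class lies in $H^1\otimes H^1$.

A product involving a divisor pulled back from a factor vanishes in $B(X/k)$. So $N\gamma_g$ is the class of $P_g^2$. The same formula shows that the K\"unneth component of $N\Gamma_g$ in $H^2\otimes H^2$ equals the class of $P_g^2$ modulo $NS(X)_\Q\otimes NS(X)_\Q$.

The operator $g^*-1$ on $H^2(X)$ kills $NS(X)^\perp$ and preserves $NS(X)_\Q$. It is therefore given by an element of $NS(X)_\Q\otimes NS(X)_\Q$. Thus $P_g^2-P_1^2$ is homologically equivalent to a rational combination of products $p_1^*D\cdot p_2^*D'$, in which we may take $D$ and $D'$ symmetric. By O'Sullivan's theorem on $X\times X$, this is a rational equivalence. Hence $\gamma_g=\gamma_1$.

\section{The case of $K3$ surfaces}

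\noindent
{\sf Case 1:} {\it Characteristic $0$.}

The automorphism scheme of $X$ is \'etale, so by Lemma~\ref{basic}(iii) we may take $k=\C$. Sharper results are proved in \cite{LYZ,CL}, also by means of the orthogonal group of the Mukai lattice. The finiteness we need has a short proof, which we give.

Let $\rho$ be the Picard number. If $\rho=1$, or if $\rho=2$ and $NS(X)$ is isotropic, then $O(NS(X))$ is finite, and so is $\Aut(X)$. We exclude these cases. The lattice $N=H^0\oplus NS(X)\oplus H^4$ has signature $(2,\rho)$, and its determinant is not a square when $\rho=2$. Hence $SO(N_\Q)$ is almost simple over $\Q$, of real rank $2$.

Let $\Gamma\subset O(N)$ be the group of isometries induced by those autoequivalences of $D^b(X)$ which act trivially on the transcendental lattice. Every orientation-preserving Hodge isometry of the Mukai lattice comes from an autoequivalence \cite[Chapter~16]{Hu2}. So $\Gamma$ has finite index in $O(N)$.

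By Huybrechts \cite{Hu1}, the action of an autoequivalence on $CH^*(X)$ depends only on its action on cohomology. Thus $\Gamma$ acts on the group $A_0(X)$ of zero-cycles of degree $0$. Tensoring with an ample line bundle gives an element of infinite order in the kernel of this action. By the normal subgroup theorem \cite[Chapter~VIII]{Ma}, an infinite normal subgroup of $\Gamma$ has finite index. So $\Gamma$ acts on $A_0(X)$ through a finite group.

The group $\Aut(X)$ acts on the transcendental lattice through a finite group. Hence a subgroup of finite index in $\Aut(X)$ acts trivially on $A_0(X)$. For $g$ in this subgroup and a point $o\in X$, the correspondence $\Gamma_g-\Delta-X\times(g(o)-o)$ annihilates $CH_0(X)$. By \cite{BS}, a multiple of it is supported on some $D\times X$. So $\gamma_g=\gamma_1$.

\medskip\noindent
{\sf Case 2:} {\it Characteristic $p$ and finite height.}

Lieblich and Maulik lift $X$ to $W(k)$ with its Picard group. They show that the automorphisms of the geometric generic fiber extend to the family, after finite base change, and specialize onto a subgroup of finite index in $\Aut(X)$. See \cite[Theorem~2.1, Corollary~4.2 and the end of Section~6]{LM}, where it is noted that this holds for all $p$. We conclude by Case~1 and Lemma~\ref{basic}(iii).

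\medskip\noindent
{\sf Case 3:} {\it Infinite height.}

Here $\rho=22$, by the Tate conjecture for $K3$ surfaces (see \cite{MP,KM}). We claim that $t_2(X)=0$. This is Fakhruddin's theorem \cite{Fa}; we include an argument which covers every $p$.

If $p=2$, then $X$ is unirational \cite{RS}. Let $p$ be odd. The discriminant group of $NS(X)$ is $(\Z/p)^{2\sigma}$ with $\sigma\ge1$ \cite{Ar}, and we use induction on $\sigma$. For $\sigma=1$, the surface is a supersingular Kummer surface \cite{Og}, hence unirational \cite{Sh}.

Let $\sigma\ge2$. We can write $NS(X)\otimes\Z_p=N_0\perp N_1(p)$, with $N_0$ and $N_1$ unimodular. Since $N_1$ has rank $2\sigma\ge4$, it contains a primitive isotropic vector. The space $NS(X)_\Q$ is indefinite of rank $22$, so its quadric of isotropic lines has a rational point and satisfies weak approximation. We obtain a primitive isotropic $v\in NS(X)$ such that $v\cdot NS(X)=n\Z$ with $p\mid n$.

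After a change of sign and reflections, $v$ is the class of a fiber of a genus one fibration \cite[Chapters~2 and~8]{Hu2}. If the fibration is quasi-elliptic, $X$ is uniruled. Otherwise its Jacobian $J$ is a $K3$ surface with the same Picard number and the same types of fibers \cite[Chapter~11]{Hu2}.

Compare $v^\perp/\Z v$ with the orthogonal complement of the section and the fiber in $NS(J)$. Both are extensions of the Mordell--Weil group, with its height pairing, by the same lattice of fiber components. Hence
\[|{\rm disc}\,NS(X)|=n^2\,|{\rm disc}(v^\perp/\Z v)|=n^2\,|{\rm disc}\,NS(J)|.\]
So $J$ has a smaller invariant $\sigma$. By Proposition~\ref{ell} and induction, $t_2(X)\cong t_2(J)=0$. This completes the proof of Theorem~\ref{chow}. \qed

\section{Concluding remarks}

\subsection{The automorphisms need not lift}\label{nolift}
Blow up $n\ge11$ sufficiently general smooth points of a cuspidal plane cubic in characteristic $p$. The resulting surface lifts with its Picard group, so (L) holds. By a theorem of Harbourne, its automorphisms realize a subgroup of finite index in the Weyl group $W_n$. Cantat and Dolgachev showed that no such rational surface exists in characteristic $0$; see \cite{CaD} for both facts. Thus Theorem~\ref{main}(i) cannot be strengthened to say that a subgroup of finite index in $G$ lifts.

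\subsection{What remains}
One would like Theorem~\ref{main}(ii) and Theorem~\ref{norm} for every smooth projective variety. The standard conjectures predict both, but we have not been able to remove (L). For threefolds over $\bar\F_p$ and the action on $H^3_{\rm tr}$, Corollary~\ref{kod} leaves only the non-uniruled varieties of Kodaira dimension at most $0$. Among these, Corollary~\ref{cy} treats the automorphisms of good reductions of Calabi--Yau threefolds.

A proof of the Tate and Beilinson conjectures over finite fields has been announced in \cite{Sun}. We have not been able to confirm it, and nothing above depends on it.

\end{document}
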